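\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand\Z{\mathbb Z}
\newcommand\F{\mathbb F}
\newcommand\B{\mathcal B}
\newcommand\D{\mathcal D}
\newcommand\X{\mathcal X}
\newcommand\Y{\mathcal Y}
\newcommand\Kh{\mathit{Kh}}
\newcommand\rKh{\widetilde{\mathit{Kh}}}
\newcommand\tu{\mathfrak t}
\DeclareMathOperator\Mor{Mor}

\title[On Shumakovitch's conjecture]{On Shumakovitch's conjecture for knots with an essential Conway sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{quotation}
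ABSTRACT. Shumakovitch conjectured that the Khovanov homology of every nontrivial knot has an element of order two. We prove the conjecture for every knot with an essential Conway sphere, and for every knot whose reduced mod $2$ homology lies on two adjacent diagonals. In both cases $\Z_2$ is a direct summand. We deduce the conjecture for arborescent knots, knots of Turaev genus one, satellites of wrapping number two, and knots which can be unknotted by one rational tangle replacement. It also holds for all but at most two of the knots obtained as rational closures of any given non-split tangle. The new tool is an operator of bidegree $(2,4)$ in characteristic two, built from a checkerboard coloring of a diagram. The conjecture remains open in general.
\end{quotation}

\tableofcontents

\section{Introduction}

Soon after Khovanov defined his homology of links \cite{Kh}, Shumakovitch found $\Z_2$-torsion in the homology of every nontrivial knot for which he could compute it. He conjectured that it is always present, and proved this for alternating knots \cite{Sh}. The conjecture implies that Khovanov homology detects the unknot, a fact established later by Kronheimer and Mrowka \cite{KM}.

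Most of the progress since then has come from extreme gradings of special diagrams. Asaeda and Przytycki found torsion for many adequate diagrams \cite{AP}. Helme-Guizon, Przytycki and Rong translated the problem into chromatic graph cohomology \cite{HPR}. Pabiniak, Przytycki and Sazdanovi\'c computed the relevant part of the first chromatic group \cite[Theorem 3.1, Corollary 3.7]{PPS}. For a $+$-adequate diagram it contains one copy of $\Z_2$ for each non-bipartite component of the state graph. This method covers semi-adequate diagrams whose state graph has a cycle of length at least three \cite{PS}. Cheng has recently treated fibered positive knots \cite{Ch}.

The work closest to ours is that of Gujral and Wang \cite{GW}, which needs no special diagram. They showed that a knot without $2$-torsion has minimal reduced rank among all knots obtained from it by a proper rational tangle replacement. In particular the conjecture holds for knots of unknotting number one.

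In this paper we show that an essential surface in the knot complement can force torsion. A sphere meeting a knot in four points is an \emph{essential Conway sphere} if the four-punctured sphere is incompressible in the complement of the knot. Our main result is that \emph{the Khovanov homology of every knot with an essential Conway sphere has a direct summand $\Z_2$} (Theorem \ref{main}). Our second result is that \emph{the same holds for every nontrivial knot whose reduced mod $2$ homology lies on two adjacent diagonals} (Theorem \ref{two}). Together they settle the conjecture for all arborescent knots and all knots of Turaev genus one, including almost alternating knots. We also show that a non-split tangle has at most two rational closures which are knots without $\Z_2$, and we remove the word ``proper'' from the theorem of Gujral and Wang (Theorem \ref{closures}). We do not prove the conjecture for all knots.

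In Section 2 we recall the theory of four-ended tangles of Kotelskiy, Watson and Zibrowius \cite{KWZ1,KWZ2}, and the detection of split tangles from \cite{KLMWZ}. This theory breaks the complex of a tangle into pieces, which we call segments. In Section 3 we construct an operator $f$ on a matrix factorization model of the Khovanov complex. In Section 4 we use $f$ to compare two spectral sequences, which gives the theorem on two diagonals. In Section 5 we use $f$ again, to exclude certain segments. In Section 6 we show that the remaining segments produce torsion when two non-split tangles are glued. Section 7 contains corollaries, and Section 8 discusses what is left open.

\section{Basic facts about Turner's differential and Conway tangles}

We write $\Kh$ for integral unreduced Khovanov homology, $\F$ for the field with two elements, and $\rKh$ for reduced homology over $\F$. Bidegrees are written $(h,q)$. The \emph{diagonals} are the level sets of $\delta=q/2-h$. We usually suppress overall grading shifts.

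\subsection{Turner's differential}
Let $H$ be a variable of bidegree $(0,-2)$ and $C$ a finitely generated complex of free graded $\F[H]$-modules. Let $r(C)$ be the dimension of the homology of $C/H$. \emph{Turner's differential} on this homology is $\tu[c]=[H^{-1}dc]$. Up to homotopy, $C$ is a direct sum of copies of $\F[H]$ and of complexes $\F[H]\xrightarrow{H^j}\F[H]$ with $j\geq1$. The rank of $\tu$ is the number of summands with $j=1$. Thus
\begin{equation}\label{square}
\text{the homology of $C/H^2$ has dimension }\ 2r(C)-2\operatorname{rank}\tu .
\end{equation}

The main example is the reduced Bar-Natan complex of a link $L$. It gives a spectral sequence starting at $\rKh(L)$ whose $j$th differential has bidegree $(1,2j)$. The first differential is $\tu$, and the limit has dimension $2^{|L|-1}$, where $|L|$ is the number of components \cite{BN,Tu}. The next two lemmas are variants of \cite[Proposition 9.3]{KWZ1} and \cite[Lemma 3]{GW}.

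\begin{lemma}\label{torsion}
If $\tu\neq0$ on $\rKh(K)$, then $\Z_2$ is a direct summand of $\Kh(K)$.
\end{lemma}
\begin{proof}
The reduced Bar-Natan complex is defined over $\Z[H]$. Its tensor product with $\Z[x]/(x^2)$ along $H\mapsto 2x$ computes $\Kh(K)$ \cite{Na}. Localize at $2$ and cancel all invertible entries. The differential becomes $d_0+Hd_1+\cdots$, with $d_0\equiv0$ and $d_1\equiv\tu$ modulo $2$. The unreduced differential $d_0+2xd_1$ is then divisible by $2$ but not by $4$, so its Smith normal form has an entry $2$.
\end{proof}

\begin{lemma}\label{factor}
If $\tu=0$ for $C$, and $H\cdot\mathrm{id}_C$ factors up to homotopy through $C'$, then $r(C)\leq r(C')$.
\end{lemma}
\begin{proof}
Let $A,A'$ be the homology modules of $C,C'$. The number $r(C)$ is the rank of $A$ plus twice the number of cyclic summands of $\operatorname{tor}A$. Clearly $\operatorname{rank}A\leq\operatorname{rank}A'$. The module $H\cdot\operatorname{tor}A$ is a subquotient of $\operatorname{tor}A'$, and it has as many cyclic summands as $\operatorname{tor}A$ because $\tu=0$.
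\end{proof}

\subsection{The complex of a Conway tangle}
A \emph{tangle} will mean two arcs properly embedded in a ball, with four fixed ends, of which the upper left one is marked. Its \emph{connectivity} is the way in which the arcs pair the ends. It is \emph{split} if a properly embedded disc separates the arcs. A Conway sphere is essential exactly when neither of its two tangles is split.

Let $Q_s$ be the rational tangle of slope $s\in\mathbb Q\cup\{\infty\}$. We write $\bullet$ for the horizontal tangle $Q_0$ and $\circ$ for the vertical tangle $Q_\infty$. Put $\Delta(a/b,a'/b')=|ab'-ba'|$. The tangles $Q_s,Q_{s'}$ have the same connectivity if and only if $\Delta(s,s')$ is even. Let $T^*\cup T'$ be the link obtained by reflecting $T$ in the boundary sphere and gluing it to $T'$. It is a knot if and only if $T$ and $T'$ have different connectivities. The \emph{rational closures} of $T$ are the links $T(s)=Q_s^*\cup T$.

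Let $\B$ be the $\F$-linear category with objects $\circ,\bullet$, generated by a saddle $S$ in each direction and a dot $D$ on each object, subject to $DS=SD=0$. The quantum degrees of $S$ and $D$ are $-1$ and $-2$. The element $H=D+S^2$ is central, and $\B$ is free over $\F[H]$ on the elements $1,S,D$. Bar-Natan's complex of $T$, with circles removed by delooping and with the dot at the marked end set to zero, is a complex $[T]$ over $\B$. We use three facts about it.

\begin{enumerate}
\item[(A)] $\Mor([T],[T'])$ is homotopy equivalent to the reduced Bar-Natan complex of $T^*\cup T'$ \cite{KWZ1}.
\item[(B)] Adding a crossing to the two right ends, or to the two bottom ends, is an $\F[H]$-linear operation on complexes over $\B$, invertible up to homotopy \cite{BN,KWZ1}. Composites $\tau$ of these operations are called \emph{twists}. They satisfy $\tau[T]\simeq[\tau T]$ and preserve morphism complexes up to homotopy. They act on slopes through $PSL_2(\Z)$.
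\item[(C)] If $[T]$ is homotopy equivalent to a complex in which $\circ$ does not occur, then $T$ is split \cite[Section 3]{KLMWZ}.
\end{enumerate}

For $s\neq s'$ the link $Q_s^*\cup Q_{s'}$ is a non-split alternating link of determinant $\Delta(s,s')$. So its reduced homology has dimension $\Delta(s,s')$ and lies on one diagonal \cite{MO}.

\subsection{From immersed curves to segments}

\begin{definition}
A \emph{rational string of length $\ell\geq1$} is a complex $\bullet\to\bullet\to\cdots\to\bullet$ with $\ell$ objects, whose arrows are labelled alternately by $D$ and $S^2$, starting with either. For even $\ell\geq2$, the \emph{special string of length $\ell$} is the complex
$$\circ\xrightarrow{S}\bullet\xrightarrow{D}\bullet\xrightarrow{S^2}\cdots\xrightarrow{S^2}\bullet\xrightarrow{D}\bullet\xrightarrow{S}\circ$$
with $\ell$ objects $\bullet$.
\end{definition}

At each end object of a string $P$, exactly one of $D,S^2$ composes to zero with the adjacent arrow. Let $e_1,e_2$ be the endomorphisms of $P$ given by these elements on the two end objects and by zero elsewhere. For $\ell=1$ take $e_1=D$ and $e_2=S^2$. Each $e_i$ is a chain map which factors through the corresponding end object, viewed as a complex. Reverse all arrows of $P$, keeping the labels $S$ and replacing the other labels by $1$. This gives a homotopy
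\begin{equation}\label{ends}
H\cdot\mathrm{id}_P\simeq e_1+e_2 .
\end{equation}

The following is the algebraic form of the theorem that Khovanov multicurves consist of rational and special curves \cite[Theorem 1.2]{KWZ2}, combined with the action of twists on curves \cite[Theorem 1.13 and its proof]{KWZ1}.

\begin{theorem}[Kotelskiy--Watson--Zibrowius]\label{geography}
The cone of $H\colon[T]\to[T]$ is homotopy equivalent to a direct sum of complexes, each of which has a slope $s$ with the following property. Every twist $\tau$ with $\tau(s)=0$ takes it to the cone of
$$e_1\otimes1+e_2\otimes\Lambda\colon P\otimes\F^m\to P\otimes\F^m,$$
where $P$ is a string and $\Lambda$ is an invertible matrix (the local system). The type and the length of $P$ do not depend on $\tau$.
\end{theorem}

A \emph{segment of slope $s$} is a complex over $\B/H$ which every twist with $\tau(s)=0$ takes to $P/H$, up to homotopy, for a string $P$. It is rational or special, and has a length, according to $P$. For example, $a_s=[Q_s]/H$ is a rational segment of slope $s$ and length $1$.

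\begin{corollary}\label{segments}
The complex $[T]/H$ is homotopy equivalent to a direct sum of segments. We call them the segments of $T$.
\end{corollary}
\begin{proof}
The endomorphisms of $P$ and of $P/H$ of bidegree $(0,0)$ are scalars. Also $e_1,e_2$ are linearly independent up to homotopy. Indeed, a homotopy is a combination of reversed arrows, and one compares the two sides at the source of the first arrow used.

Multiplication by $H$ is null-homotopic on the cone of $H$, hence on each summand. Therefore $H\simeq(e_1\otimes1+e_2\otimes\Lambda)(1\otimes A)$ on $P\otimes\F^m$ for some matrix $A$. By \eqref{ends}, $A=\Lambda=1$. So the cone of $H$ on $[T]$ is a sum of cones of $H$ on twisted strings. Reducing modulo $H$, we see that the sum of $[T]/H$ and a shift of it is a sum of segments. Segments are indecomposable, and the Krull--Schmidt theorem finishes the proof.
\end{proof}

For complexes $Z,Z'$ over $\B/H$, let $r(Z,Z')$ be the dimension of the homology of $\Mor(Z,Z')$.

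\begin{lemma}\label{count}
Let $Z,Z'$ be segments of lengths $\ell,\ell'$ and slopes $s,s'$.
\begin{enumerate}
\item[(i)] If $s\neq s'$, then $r(Z,Z')\geq\ell\ell'\Delta(s,s')$, with equality if $\ell=1$ or $\ell'=1$.
\item[(ii)] $r(a_s,Z)$ is $2$ if $Z$ is rational and $0$ if $Z$ is special.
\end{enumerate}
\end{lemma}
\begin{proof}
Take graded Euler characteristics at $q=\sqrt{-1}$. In a string all objects $\bullet$ contribute equally, and the two objects $\circ$ cancel. So, up to a unit, $Z$ has the class of $\ell$ copies of $a_s$. The Euler characteristic of $\Mor(a_s,a_{s'})$ has absolute value $\Delta(s,s')$. This proves the inequality.

Suppose $\ell=1$; the case $\ell'=1$ is symmetric. If $Z'$ is rational, it is filtered by $\ell'$ copies of $a_{s'}$, which gives the opposite inequality. If $Z'$ is special, twist so that $s'=0$ and $s=a/b$ with $|b|<|a|$. Then $Z'$ is filtered by $a_1$, $a_{-1}$ and $\ell'-2$ copies of $a_0$. Hence
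$$r(Z,Z')\leq|a-b|+|a+b|+(\ell'-2)|a|=\ell'|a|.$$
Part (ii) is read off from $\Mor(\bullet,P/H)$.
\end{proof}

\section{Matrix factorizations from a checkerboard coloring}

In this section we construct the operator $f$. We use the $sl(2)$ matrix factorizations of Khovanov and Rozansky \cite{KR}, filtered by the cube of states as in \cite{Ba,KWZ2}. We attach variables to regions instead of edges, so we include the comparison with Bar-Natan's complex. Throughout, $[a,b]=ab+ba$.

\subsection{The factorization of a diagram}
A \emph{factorization} of $W$ is a graded module with an endomorphism $d$ of degree $3$ such that $d^2=W$. A map $g$ is \emph{closed} if $[d,g]=0$, and \emph{exact} if $g=[d,g']$. All polynomial variables, including $H$, now have degree $2$. Let $\theta$ be an exterior variable of degree $-1$. We also write $\theta$ for multiplication by it, and $\theta^*$ for contraction. Put $\gamma=\alpha+\beta+H$. On the free module with basis $1,\theta$ consider
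$$M_\circ:\ d=\alpha\theta^*+\beta\gamma\theta,\qquad M_\bullet:\ d=\beta\theta^*+\alpha\gamma\theta,\qquad S=\theta^*+\gamma\theta .$$
Both $M_\circ$ and $M_\bullet$ factorize $\alpha\beta\gamma$. The map $S$ is closed in either direction, and $S^2=\gamma$. Over $\F[H,\alpha,\beta]$, the morphism complexes from $M_\circ$ and $M_\bullet$ to a free factorization $N$ have the homology of $N/\alpha$ and $N/\beta$. It follows that $M_\circ,M_\bullet$, with closed maps modulo exact ones, form a copy of $\B$. Here $D=\beta$ on $M_\circ$ and $D=\alpha$ on $M_\bullet$.

Let $\D$ be a connected diagram in a disc, with $n\geq1$ crossings, of a tangle or of a knot cut open at a marked point. Color its regions in checkerboard fashion. Give each region $F$ a variable $r_F$, set to zero for the two regions at the marked end, and let $R_\D=\F[H][r_F]$. For a tangle, let the top region be black, let $\alpha,\beta$ be the variables of the bottom and right regions, and put $R=\F[H,\alpha,\beta]$. For a knot, put $\alpha=\beta=0$ and $R=\F[H]$.

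At a crossing $c$, let $\alpha_c$ be the sum of the variables in the two black corners, and $\beta_c$ the sum in the two white corners. Put $\gamma_c=\alpha_c+\beta_c+H$. Then
\begin{equation}\label{sum}
\sum_c\alpha_c\beta_c=\alpha\beta,\qquad\sum_c\alpha_c\beta_c\gamma_c=\alpha\beta\gamma .
\end{equation}
Indeed, $\alpha_c\beta_c$ has one term for each edge at $c$, and an interior edge occurs twice in the sum. The second identity follows from the first and from its versions with all black, or all white, variables squared.

To the smoothing of $c$ which joins the black corners we assign $M_\circ$, and to the other one $M_\bullet$, both in the variables $\alpha_c,\beta_c,\theta_c$. Let $(C_c,d_c)$ be the cone of $S$ from the $0$-smoothing to the $1$-smoothing, with the latter shifted in degree by $2$. Put
$$\X=\bigotimes_cC_c\qquad(\text{tensor product over }R_\D).$$
By \eqref{sum} this is a factorization of $\alpha\beta\gamma$, and we regard it over $R$. As a module it is the sum of pieces $\X_u$ indexed by the Kauffman states $u$. We write $g_j$ for the part of an operator $g$ which raises the height in the cube by $j$, and call $g$ \emph{filtered} if $g_j=0$ for $j<0$. Thus $d=d_0+d_1$.

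For a state $u$, let $M$ be $M_\circ$ or $M_\bullet$ according to the arcs of the smoothed diagram; for a knot let $M=R$. Let $A_u=\F[H][r_G]/(r_G^2+Hr_G)$, where $G$ runs over the \emph{interior} regions of the smoothed diagram, that is, those not touching the boundary of the disc.

\begin{lemma}\label{vertex}
There is an $R_\D$-linear map $\pi_u\colon(\X_u,d_0)\to M\otimes A_u$ which is a deformation retraction over $R$. These maps identify $d_1$, up to exact maps, with the differential of the delooped Bar-Natan complex of $\D$.
\end{lemma}
\begin{proof}
Write $d_0=\sum_c(l_c\theta_c^*+m_c\gamma_c\theta_c)$, where $\{l_c,m_c\}=\{\alpha_c,\beta_c\}$. Setting all $l_c$ to zero identifies the variables lying in one region $G$ of the smoothed diagram. Choose one of them as $r_G$. Let $\theta_G$ be the sum of the $\theta_c$, taken once for each corner of $G$ occurring in $m_c$. Modulo the $l_c$ we have
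\begin{equation}\label{rows}
\sum_cm_c\theta_c\equiv\sum_Gr_G\theta_G,\qquad\sum_cm_c\gamma_c\theta_c\equiv\sum_G(r_G^2+Hr_G)\theta_G .
\end{equation}

We treat the case $M=M_\circ$. The case of $M_\bullet$ is symmetric, and for a knot one omits $G_0$ below. The linear map $\theta_c\mapsto l_c$ kills $\theta_G$ for interior $G$, because the sum telescopes along the boundary of $G$. For the right region $G_0$ it sends $\theta_{G_0}$ to $\alpha$. These elements $\theta_G,\theta_{G_0}$ are linearly independent, since both Tait graphs are connected. Complete them to a basis by elements $\theta_j'$, with images $l_j'$. There are $n+1$ region variables. If there are $m$ interior regions, the $l_c$ therefore span a space of dimension $n-m$, which does not contain $\beta$. Hence $\alpha$, $\beta$ and the $l_j'$ are linearly independent.

Dividing by all $l_j'$ and $\theta_j'$ is thus a deformation retraction, by the exclusion of variables of \cite{KR}. By \eqref{rows} and $d_0^2=\alpha\beta\gamma$, the result is a factorization over $R[r_G]$ with differential
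$$\alpha\theta_{G_0}^*+\beta\gamma\theta_{G_0}+\sum_{G\text{ interior}}(r_G^2+Hr_G+\alpha\lambda_G)\theta_G$$
for some linear forms $\lambda_G$. Conjugation by $\prod(1+\lambda_G\theta_{G_0}\theta_G)$ removes the $\lambda_G$. Taking the coefficient of $\prod\theta_G$ modulo the polynomials $r_G^2+Hr_G$ now gives $\pi_u$.

For an edge $e$, let $x_e$ be the sum of the variables on its two sides. Up to exact maps, $x_e$ depends only on the component of the smoothed diagram containing $e$, and $x_e^2=Hx_e$. It is zero on the marked arc and is $D$ on the other arc. The square-free monomials in the $x_e$ of the circles split $M\otimes A_u$ into copies of $M$. This is the delooped object of the state $u$.

An edge map of $d_1$ commutes with all $x_e$, so it is determined by its restriction to $M\otimes1$. Degrees leave just one nonzero possibility. It is $1$ for a merge and $S$ for a saddle between the two arcs. For a split it is $x+x'+H$, the only nonzero element of degree $2$ killed by $x+x'$. These are Bar-Natan's maps. Finally, the edge map is not exact, since its composite with the reverse saddle is $\gamma_c$, which is not exact.
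\end{proof}

By the perturbation lemma (compare \cite{Ba}), the retractions $\pi_u$ extend to a filtered deformation retraction
\begin{equation}\label{retract}
\pi\colon\X\to\Y=\bigoplus_uM\otimes A_u,\qquad\iota\colon\Y\to\X,\qquad\pi\iota=1,\quad\iota\pi=1+[d,\eta],
\end{equation}
where $\Y$ has a filtered differential $d'$. A $d_0$-closed $R$-linear map of degree $m$ which raises height by $j$ represents a morphism of bidegree $(j,3j-m)$. In the delooped complex, the parity of the quantum degree of an object depends only on its type, and every morphism has even quantum degree. Therefore:
\begin{equation}\label{parity}
\text{such a map is $d_0$-exact unless }m\equiv j\pmod2 .
\end{equation}

\subsection{The operators $k$ and $f$}
For the moment regard $d_c$ as a matrix in independent variables $\alpha_c,\beta_c,\gamma_c$, with partial derivatives $\partial_\alpha,\partial_\beta,\partial_\gamma$. Put $k_c=\partial_\gamma d_c$. This operator is $m_c\theta_c$ on each smoothing and $\theta_c$ in place of $S$. Differentiating $d_c^2=\alpha_c\beta_c\gamma_c$ gives $[d_c,k_c]=\alpha_c\beta_c$. The sum $k=\sum k_c$ is the derivative of $d$ with respect to $H$.

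Let $N_c$ be zero on $M_\bullet$. On $M_\circ$ let it be $\theta\theta^*$ if $M_\circ$ is the target of $S$, and $\theta^*\theta$ if it is the source. Define $N_c'$ in the same way with $\circ$ and $\bullet$ exchanged. One checks directly that
\begin{equation}\label{weights}
[d_c,N_c]=\alpha_c\partial_\alpha d_c+\gamma_ck_c,\qquad[d_c,N_c']=\beta_c\partial_\beta d_c+\gamma_ck_c .
\end{equation}

\emph{From now on we set $H=0$ in all factorizations.} Order the crossings and define\footnote{A sum over pairs of crossings of this kind occurs in \cite{SSS}. The search for $f$ was suggested by the $sl(2)$ action on HOMFLYPT homology of \cite{GHM}. We use no results from these papers.}
$$V=\sum_{F\text{ black}}r_F^2\frac{\partial}{\partial r_F},\qquad f=V+\sum_c\alpha_cN_c+\sum_{c<c'}k_ck_{c'},$$
$$\Gamma=\sum_{F\text{ white}}r_F\frac{\partial}{\partial r_F}+\sum_cN_c' .$$
The operators $k,f,\Gamma$ are filtered and have degrees $1,2,0$. The operator $f$ is not $R$-linear: $[f,r]=V(r)$ for $r\in R_\D$.

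\begin{lemma}\label{identities}
$[d,k]=\alpha\beta$, \ $[d,f]=\alpha\beta k$, \ and \ $[f,k]=[d,\Gamma]$.
\end{lemma}
\begin{proof}
The first identity follows from \eqref{sum}. In characteristic two, $V(\alpha_c)=V(\gamma_c)=\alpha_c^2$ and $V(\beta_c)=0$. So by \eqref{weights},
$$\Big[d,V+\sum_c\alpha_cN_c\Big]=\sum_c(\alpha_c^2+\alpha_c\gamma_c)k_c=\sum_c\alpha_c\beta_ck_c .$$
The last term of $f$ contributes $\sum_{c\neq c'}\alpha_c\beta_ck_{c'}$. The total is $\alpha\beta k$, by \eqref{sum}.

Differentiating \eqref{weights} in $\gamma_c$ gives $[k_c,N_c]=\alpha_c\partial_\alpha k_c+k_c$. Also $[V,k_c]=\alpha_c^2\partial_\alpha k_c$, and the $k_c$ commute. Hence $[f,k]=\sum\alpha_ck_c$. On the other hand, \eqref{weights} gives $[d,\Gamma]=\sum(\beta_c+\gamma_c)k_c=\sum\alpha_ck_c$.
\end{proof}

The factorizations $M_\circ,M_\bullet$ carry \emph{standard} operators satisfying the first two identities:
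\begin{equation}\label{standard}
k_0=\beta\theta,\ \ f_0=V+\alpha\theta\theta^*\ \text{ on }M_\circ;\qquad k_0=\alpha\theta,\ \ f_0=V\ \text{ on }M_\bullet .
\end{equation}
For a knot, $M=\F$ and the standard operators are zero. The next lemma says that on every state our operators are standard up to homotopy.

\begin{lemma}\label{trivial}
Let $M'$ be $M_\circ$ or $M_\bullet$ (or $\F$, for a knot). For every closed $R$-linear map $\phi\colon M'\to\X_u$ there are $R$-linear maps $g,g'$ such that
$$[k_0,\phi]=[d_0,g],\qquad[f_0,\phi]=\alpha\beta g+[d_0,g'].$$
\end{lemma}
\begin{proof}
Let $\phi$ be any homogeneous closed map among $M_\circ,M_\bullet,\X_u$. Then $[k_0,\phi]$ is closed. It is exact if $\phi$ is exact, and otherwise it is exact by \eqref{parity}. Write it as $[d_0,g]$. The map $[f_0,\phi]+\alpha\beta g$ is closed and $R$-linear. Let $\omega(\phi)$ be its class modulo exact maps. This class does not depend on $g$, because $\alpha\beta$ is exact. It vanishes if $\phi=[d_0,\psi]$, as we may take $g=[k_0,\psi]$. Moreover $\omega$ satisfies the Leibniz rule for compositions. We must show that $\omega(\phi)=0$.

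Let $\iota_u\colon M\to\X_u$ be the restriction to $M\otimes1$ of a closed section of $\pi_u$. Up to exact maps, $\phi$ is a sum of composites of region variables, of $\iota_u$, and of morphisms $1,S,D$ of $\B/H$. Clearly $\omega(1)=0$. Also $\omega(S)=\omega(D)=0$, since $\B/H$ is zero in degrees above $2$. For a region variable $r$, the class $\omega(r)$ is represented by $0$ or $r^2$, and $r^2$ is exact by Lemma \ref{vertex}.

It remains to treat $\iota_u$. Suppose $M=M_\circ$; the other cases are the same. The class $\pi_u\omega(\iota_u)$ has degree $2$, so it is represented by a linear form $\lambda$ in $\beta$ and the $r_G$. Let $J$ be the ideal generated by the $l_c$ and all quadratic monomials. Each of the three terms of $f_0$ maps $\X_u$ into $J\X_u$. For the middle term this holds because $N_c=0$ unless $\alpha_c=l_c$. Since $f_0(1)=0$ in $M$, the map $\pi_u([f_0,\iota_u]+\alpha\beta g)$ sends $1$ into $J(M\otimes A_u)$. So does every exact map. Hence $\lambda$ vanishes modulo $\alpha$ and quadratic terms, which means $\lambda=0$.
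\end{proof}

\section{The case of two diagonals}

\begin{theorem}\label{two}
Let $K$ be a nontrivial knot such that $\rKh(K)$ lies on at most two adjacent diagonals. Then $\tu\neq0$, and $\Z_2$ is a direct summand of $\Kh(K)$.
\end{theorem}

The proof uses a second spectral sequence, the $E(-1)$ spectral sequence of Ballinger \cite{Ba}, in a reduced mod $2$ form. Part (i) below is essentially his. Part (ii) is the new ingredient.

\begin{proposition}\label{commutator}
Let $K$ be a knot.
\begin{enumerate}
\item[(i)] There is a spectral sequence from $\rKh(K)$ to $\F$, whose differentials $b_j$, $j\geq1$, have bidegree $(2j+1,6j)$.
\item[(ii)] There is an operator $\Phi$ of bidegree $(2,4)$ on $\rKh(K)$ such that $b_1=\Phi\tu+\tu\Phi$.
\end{enumerate}
\end{proposition}
\begin{proof}
\textbf{Step 1.} For a knot, $\Y$ is the reduced Khovanov chain group. By \eqref{parity} its differential is $d'=d_1'+d_3'+\cdots$, where $d_1'$ is Khovanov's differential. Filtering by height gives a spectral sequence with the stated bidegrees, in which $b_1$ is induced by $d_3'$.

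To find the limit, cancel the entry $1$ of $S$ in each $C_c$. This leaves the factorization with differential $\gamma_c\theta^*+\alpha_c\beta_c\theta$. Now $\gamma_c=x_e+x_{e'}$ for either pair $e,e'$ of opposite edges at $c$. If all $\gamma_c$ vanish, then $x_e$ is constant along the knot, hence zero, and so all region variables vanish. Thus the $n$ forms $\gamma_c$ are coordinates on the space of the $n$ region variables. Excluding them leaves $\F$. This proves (i).

\textbf{Step 2.} With the notation of \eqref{retract}, put $k'=\pi k\iota$ and $f'=\pi f\iota$. Both commute with $d'$, since $\alpha\beta=0$. By \eqref{parity} and Lemma \ref{trivial},
$$k'=k_1'+k_3'+\cdots,\qquad f'=f_2'+f_4'+\cdots .$$
Let $\Phi$ be induced by $f_2'$. Differentiating $d\iota=\iota d'$ with respect to $H$ at $H=0$ gives $k'=\partial_Hd'+[d',\pi\,\partial_H\iota]$. So $k_1'$ induces $\tu$.

We have $\iota f'\pi=f+[d,v]$, where $v=\eta f+\iota\pi f\eta$ is filtered. In particular $[d_0,v_0]=f_0$. Lemma \ref{identities} gives
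$$[f',k']=[d',\Gamma'],\qquad\text{where }\ \Gamma'=\pi(\Gamma+[v,k])\iota .$$
The parts of heights $1$ and $3$ read
\begin{equation}\label{heights}
[d_1',\Gamma_0']=0,\qquad[f_2',k_1']=[d_3',\Gamma_0']+[d_1',\Gamma_2'] .
\end{equation}

\textbf{Step 3.} The operator $\Gamma_0'$ is induced on each $A_u$ by $\Gamma+[v_0,k_0]$. We claim that $[\Gamma_0',r]=r$ for each generator $r=r_G$ of $A_u$. We have
$$[\Gamma+[v_0,k_0],r]=[\Gamma,r]+[y,k_0],\qquad y=[v_0,r],\qquad[d_0,y]=V(r).$$
By \eqref{parity}, two solutions $y$ of the last equation differ by an exact map. So we may use any solution to compute the action of $[y,k_0]$ on $A_u$.

If $G$ is white, then $[\Gamma,r]=r$ and we take $y=0$. If $G$ is black, then $[\Gamma,r]=0$. In the basis used in Lemma \ref{vertex}, equation \eqref{rows} gives $[d_0,\theta_G^*]=r^2+\sum p_cl_c$ for some linear forms $p_c$. Take $y=\theta_G^*+\sum p_c\theta_c$. Then $[y,k_0]$ is the coefficient of $\theta_G$ in $k_0=\sum m_c\theta_c$, which acts as $r$ by \eqref{rows}. This proves the claim.

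It follows that $\Gamma_0'+q/2$ is a scalar on each $A_u$, where $q/2$ is read modulo $2$. This operator commutes with $d_1'$, all of whose edge maps are nonzero. So the scalar does not depend on $u$. As $d_3'$ changes $q/2$ by $3$, we get $[d_3',\Gamma_0']=d_3'$. Now \eqref{heights} proves (ii).
\end{proof}

\begin{example}
The reduced homology of the torus knot $T(3,4)$ has generators $z_0,z_2,z_3,z_4,z_5$ in bidegrees $(0,6)$, $(2,10)$, $(3,12)$, $(4,12)$, $(5,16)$. Part (i) forces $b_1z_0=z_3$ and $b_1z_2=z_5$. Part (ii) then gives $\tu z_2=z_3$, $\Phi z_0=z_2$ and $\Phi z_3=z_5$.
\end{example}

\begin{proof}[Proof of Theorem \ref{two}]
Suppose $\tu=0$. Then $b_1=0$ by Proposition \ref{commutator}. In both spectral sequences the $j$th differential raises $\delta$ by $j-1$. So only the second differentials can be nonzero. They map the lower diagonal to the upper one, have homological degrees $1$ and $5$, and each has one-dimensional homology.

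Let $U(t)$ and $L(t)$ be the Poincar\'e polynomials of the upper and lower diagonals with respect to $h$. Then, for $\varepsilon=U(1)-L(1)=\pm1$ and some integers $a,b$,
$$U-tL=\varepsilon t^a,\qquad U-t^5L=\varepsilon t^b .$$
Hence $tL=\varepsilon(t^a-t^b)/(t^4-1)$. So all exponents in $tL$, and therefore in $U$, are congruent to $a$ modulo $4$.

Evaluate the Jones polynomial at $i=\sqrt{-1}$. A generator of bidegree $(h,q)$ contributes $(-1)^hi^{q/2}=(-i)^{h-\delta}$. We have just shown that $h-\delta$ is the same modulo $4$ for all generators. Thus $\dim\rKh(K)$ is the absolute value of the Jones polynomial at $i$, which is $1$ for every knot \cite{Mu}. By \cite{KM}, $K$ is trivial. This contradiction shows that $\tu\neq0$, and Lemma \ref{torsion} applies.
\end{proof}

\begin{corollary}\label{turaev}
If $K$ is a nontrivial knot of Turaev genus at most one, then $\tu\neq0$ and $\Z_2$ is a direct summand of $\Kh(K)$. This includes almost alternating knots and Montesinos knots.
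\end{corollary}
\begin{proof}
The reduced homology of a knot of Turaev genus $g$ lies on at most $g+1$ adjacent diagonals \cite{CKS}. Almost alternating knots and Montesinos knots have Turaev genus at most one \cite{AK}.
\end{proof}

\section{Segments of small length}

In this section we exclude the segments on which the argument of Section 6 would fail.

\begin{proposition}\label{small}
Let $T$ be a tangle.
\begin{enumerate}
\item[(i)] $T$ has a segment of odd length.
\item[(ii)] If $T$ has a rational segment of slope $s$ whose length is odd or equal to $2$, then $Q_s$ has the connectivity of $T$.
\item[(iii)] $T$ has no special segment of length $2$.
\end{enumerate}
\end{proposition}

We use the following remark here and in Section 6. If $P/H$ is a summand of a complex up to homotopy, then it is an actual direct summand. Indeed, the composite of inclusion and projection is a nonzero scalar.

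\begin{proof}[Proof of (i) and (ii)]
Choose $s$ such that $T(s)$ is a knot. Then $\dim\rKh(T(s))=\sum_Zr(a_s,Z)$ is odd, where $Z$ runs over the segments of $T$. By Lemma \ref{count}, segments of even length contribute even numbers. This proves (i).

For (ii) we use the homotopies which slide a dot through a crossing (see \cite{BaS}). We work in the cube of a diagram of $T$, with $H=0$. Let $\chi_c$ be the reverse saddle at $c$. Then $[d,\chi_c]=w_c$ is the sum of the dots on either pair of opposite edges at $c$. Also $w_c\chi_c=0$, since both dots lie on the same saddle. Sum over the crossings between the two different arcs of $T$, and put
$$\xi=\sum_c\chi_c,\qquad\xi^{(2)}=\sum_{c<c'}\chi_c\chi_{c'} .$$
The sum of the $w_c$ telescopes along the marked arc, with self-crossings occurring twice. It equals the dot $w$ at the other end of that arc. Therefore
$$[d,\xi]=w,\qquad[d,\xi^{(2)}]=w\xi .$$
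As $w$ is central in $\B/H$, these equations pass to direct summands.

After a twist, $s=0$ and our segment is $\bullet\xrightarrow{D}\cdots\xrightarrow{D}\bullet$, of length $\ell$. Suppose $T$ does not have the connectivity of $Q_0$. Then $w$ acts on $\bullet$ as $D$. The map $\xi$ consists of scalars $\xi_1,\dots,\xi_{\ell-1}$ on the reversed arrows. With $\xi_0=\xi_\ell=0$, the first equation says that $\xi_{j-1}+\xi_j=1$ for $1\leq j\leq\ell$. So $\ell$ is even. If $\ell=2$, then $w\xi\neq0$, whereas $\xi^{(2)}=0$ because it has homological degree $-2$. This contradicts the second equation.
\end{proof}

\begin{proof}[Proof of (iii)]
After a twist, we may suppose that $\circ\xrightarrow{S}\bullet\xrightarrow{D}\bullet\xrightarrow{S}\circ$ is a direct summand of the delooped complex of a connected diagram of $T$, with $H=0$. We will show that this contradicts Lemma \ref{identities}.

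\textbf{Step 1.} We put $\Y$ in a normal form, and write $d$ for its differential. In each height, lift the splitting to an isomorphism between sums of copies of $M_\circ$ and $M_\bullet$. This is possible because the entries of $d_0$ have no constant terms, so a homotopy equivalence is an isomorphism. We obtain $\Y=Y\oplus Y'$, where $Y$ consists of
$$Y_0=M_\circ,\qquad Y_1=M_\bullet,\qquad Y_2=M_\bullet,\qquad Y_3=M_\circ$$
in consecutive heights. Write $g_{ji}$ for the component $Y_i\to Y_j$ of an operator $g$.

Conjugation by $1+g$, with $g$ of height $j\geq1$, changes $d_j$ by $[d_0,g]$ and fixes the lower components. So we can make $d_1$ preserve $Y$ and $Y'$, with
$$d_{10}=S,\qquad d_{21}=\alpha,\qquad d_{32}=S .$$
By \eqref{parity}, the equation $[d_0,d_2]=d_1^2$ determines $d_2$ up to an exact map. So we can also make $d_2$ preserve $Y$ and $Y'$, with
$$d_{20}=\theta^*\theta,\qquad d_{31}=\theta\theta^* .$$

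Write $k,f$ for $\pi k\iota,\pi f\iota$. They satisfy
\begin{equation}\label{kf}
[d,k]=\alpha\beta,\qquad[d,f]=\alpha\beta k .
\end{equation}
The components $f_j$ with $j\geq1$ are $R$-linear, since $\pi\iota=1$. Apply Lemma \ref{trivial} to $\iota_0$, obtaining $g,g'$. Replace $k$ by $k+[d,\pi_0g]$ and $f$ by $f+\alpha\beta\pi_0g+[d,\pi_0g']$. This preserves \eqref{kf} and makes $k_0,f_0$ the standard operators \eqref{standard}. Now the components of \eqref{kf} used below involve only maps between the $Y_i$.

\textbf{Step 2.} Give $1\in Y_i$ degree $0$. The components then have the following degrees.
$$\begin{array}{c|cccc}
ji&10,\ 32&21&20,\ 31&30\\\hline
d&1&2&0&-2\\
f&0&1&-1&-3\\
k&-1&0&-2&-4
\end{array}$$
A map of degree below $-1$ is zero, and a map of degree $-1$ is a scalar multiple of $\theta$. A map of degree $0$ is a constant diagonal matrix. So we may write
$$f_{10}=a\theta^*\theta+b\theta\theta^*,\quad f_{32}=a'\theta^*\theta+b'\theta\theta^*,\quad f_{21}=c\theta^*+\lambda\theta,\quad f_{20}=c'\theta,$$
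with $a,b,a',b',c,c'\in\F$ and $\lambda$ a linear form.

\textbf{Step 3.} The component $20$ of the first equation in \eqref{kf}, evaluated at $\theta$, gives $k_{21}(1)=0$. We now evaluate components of the second equation. In each case its right side is zero.
\begin{itemize}
\item Component $10$ at $\theta$ gives $a\alpha+b\beta+\alpha=0$. So $a=1$ and $b=0$.
\item Component $32$ at $\theta$ gives $a'\beta+b'\alpha=0$. So $f_{32}=0$.
\item Component $21$ at $1$ gives $\alpha^2+\lambda\beta+c\alpha(\alpha+\beta)=0$, where $\alpha^2$ comes from $V(d_{21})$. So $c=1$ and $\lambda=\alpha$.
\item Component $20$ at $\theta$ gives $(c'\alpha+b\alpha+\lambda)\theta=0$. So $f_{20}=\theta$.
\end{itemize}
Finally, component $30$ reads
$$Sf_{20}+f_{31}S+d_{31}f_{10}+f_{32}d_{20}=0 .$$
At $1$, the first term equals $1$ and the other three vanish. This is a contradiction.
\end{proof}

\section{Knots with an essential Conway sphere}

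\begin{theorem}\label{main}
If a knot $K$ has an essential Conway sphere, then $\tu\neq0$ on $\rKh(K)$, and $\Z_2$ is a direct summand of $\Kh(K)$.
\end{theorem}

The idea is to test the vanishing of $\tu$ on one pair of segments at a time. For such a pair, $H$ acts only through the ends of the strings, while the homology grows with their lengths. Call a segment \emph{short} if it is rational of length $1$ or $2$.

\begin{lemma}[\textbf{Main Lemma}]\label{mainlemma}
Suppose that $\tu=0$ on $\rKh(T^*\cup T')$. Let $Z$ and $Z'$ be segments of $T$ and $T'$ with different slopes $s$ and $s'$. Then $Z$ and $Z'$ are short, and $\Delta(s,s')\leq2$.
\end{lemma}
\begin{proof}
Let $\ell,\ell'$ be the lengths, and put $\Delta=\Delta(s,s')$. Twist both tangles so that $s=0$ and $s'=a/b$ with $1\leq|b|\leq|a|=\Delta$.

\textbf{Step 1.} We lift the two segments to $\B$. The segment $Z$ is a direct summand of $[T]/H$. Lift this splitting to the underlying objects of $[T]$. The off-diagonal blocks of the differential are then divisible by $H$. So the diagonal block $d_Z$ lifts the differential of $Z$, and $d_Z^2$ is divisible by $H^2$.

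In $d_Z$, a label $S$ of $Z$ lifts to $S$, and a label $D$ lifts to $D$ or to $D+H=S^2$. None of $D^2,S^3,S^4$ is divisible by $H^2=D^2+S^4$. So consecutive labels of $d_Z$ compose to zero. This means that $d_Z$ defines a string $P$ with $P/H=Z$.

The homology of $\Mor(Z,[T']/H)$ is a direct summand of $\rKh(T^*\cup T')$. The corresponding diagonal block of $\tu$ is Turner's differential for $\Mor(P,[T'])$, which is therefore zero. Now twist $s'$ to $0$, repeat the argument in the second variable, and twist back. We get a twisted string $P'$ with $P'/H\simeq Z'$ such that $\tu=0$ for $C=\Mor(P,P')$.

\textbf{Step 2.} Suppose $Z$ is rational. By \eqref{ends}, $H\cdot\mathrm{id}_C$ factors through two copies of $\Mor(\bullet,P')$. Lemmas \ref{factor} and \ref{count} give
$$\ell\ell'\Delta\leq r(C)\leq2r(a_0,Z')=2\ell'\Delta .$$
So $\ell\leq2$.

\textbf{Step 3.} Suppose $Z$ is special. Now the end objects are $\circ$, and we get
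$$\ell\ell'\Delta\leq r(C)\leq2r(a_\infty,Z')=2\ell'|b|\leq2\ell'\Delta .$$
So $\ell=2$, contrary to Proposition \ref{small}(iii). Thus $Z$ is short. The same argument in the second variable shows that $Z'$ is short.

\textbf{Step 4.} As both segments are rational, $C$ is filtered by $\ell\ell'$ copies of the reduced Bar-Natan complex $C_0$ of $Q_s^*\cup Q_{s'}$. Suppose $\Delta\geq3$. The homology of $C_0/H$ has dimension $\Delta$ and lies on one diagonal, while the limit of its spectral sequence has dimension at most $2$. Only the first differential preserves diagonals, so $\tu\neq0$ for $C_0$. By \eqref{square} for $C_0$ and the filtration, the homology of $C/H^2$ has dimension less than $2\ell\ell'\Delta\leq2r(C)$. By \eqref{square} for $C$, this contradicts Step 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $K=T^*\cup T'$, where neither tangle is split. The tangles have different connectivities. Suppose that $\tu=0$.

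We first show that all segments are short. By Proposition \ref{small}(i) and (ii), $T$ and $T'$ have segments $Z_0$ and $Z_0'$ of odd length, and their slopes $s_0$ and $s_0'$ are different. Suppose $T$ has a segment which is not short. By the Main Lemma, all segments of $T'$ have the slope of this segment, which must then be $s_0'$. Applying the Main Lemma with $Z_0$, we see that all segments of $T'$ are short. After twisting $s_0'$ to $0$, the minimal complex of $T'$ therefore contains no object $\circ$. By (C), $T'$ is split, a contradiction. The same argument applies with $T$ and $T'$ exchanged.

By (C) again, $T$ has segments of two different slopes $s_1,s_2$, and $T'$ has segments of two different slopes $s_1',s_2'$. By Proposition \ref{small}(ii), the numbers $\Delta(s_1,s_2)$ and $\Delta(s_1',s_2')$ are even, and all $\Delta(s_i,s_j')$ are odd. By the Main Lemma, $\Delta(s_i,s_j')=1$.

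Twist so that $s_1=\infty$. Then $s_1',s_2'$ are distinct integers of the same parity, and $s_2=a/b$ with $|b|\geq2$. The equations $|a-s_1'b|=|a-s_2'b|=1$ give
$$4\leq|b|\,|s_1'-s_2'|\leq2,$$
which is absurd. So $\tu\neq0$, and Lemma \ref{torsion} completes the proof.
\end{proof}

\section{Rational closures, arborescent knots and satellites}

In this section we apply the Main Lemma when one of the tangles is rational. Part (ii) below extends \cite[Theorem 1]{GW} to replacements which change the connectivity, such as band moves.

\begin{theorem}\label{closures}
Let $T$ be a tangle. Call a slope $s$ exceptional if $T(s)$ is a knot with $\tu=0$. In particular, $s$ is exceptional if $T(s)$ is a knot and $\Kh(T(s))$ has no summand $\Z_2$.
\begin{enumerate}
\item[(i)] If $T$ is not split, there are at most two exceptional slopes.
\item[(ii)] If $s$ is exceptional, then $\dim\rKh(T(s))\leq\dim\rKh(T(s'))$ for every slope $s'$.
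\end{enumerate}
\end{theorem}
\begin{proof}
Let $s$ be exceptional. By the Main Lemma and Proposition \ref{small}(ii), each segment of $T$ either has slope $s$, or is short and has a slope $s_1$ with $\Delta(s,s_1)=1$.

(i) If $T$ has a segment which is not short, its slope is the only possible $s$. Otherwise, by (C), $T$ has segments of two different slopes. By Proposition \ref{small}(ii) neither of them is $s$, and after a twist they are $\infty$ and $a/b$ with $|b|\geq2$. Then $s$ is an integer with $|a-sb|=1$, and there are at most two such integers.

(ii) Let $s'\neq s$. It suffices to show that $r(a_s,Z)\leq r(a_{s'},Z)$ for each segment $Z$ of $T$. We use Lemma \ref{count}. If $Z$ has length $\ell$ and slope different from $s$, the left side is $\ell\leq2$ and the right side is at least $\ell$. If $Z$ has slope $s$, its length is even by Proposition \ref{small}(ii). Then the left side is at most $2$ and the right side is at least $2$.
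\end{proof}

\begin{corollary}\label{classes}
The group $\Z_2$ is a direct summand of $\Kh(K)$ if $K$ is a nontrivial knot of one of the following kinds:
\begin{enumerate}
\item[(i)] an arborescent knot;
\item[(ii)] a knot obtained from the unknot by one rational tangle replacement, proper or not;
\item[(iii)] a satellite of wrapping number two with a nontrivial companion.
\end{enumerate}
\end{corollary}
\begin{proof}
We show that $\tu\neq0$. The reduced Bar-Natan complex of a connected sum is a tensor product, so it is enough to prove this for one connected summand.

(i) A prime arborescent knot is a Montesinos knot (possibly two-bridge) or has an essential Conway sphere \cite{BoS,Wu}. Apply Corollary \ref{turaev} or Theorem \ref{main}.

(ii) If $\tu=0$, Theorem \ref{closures}(ii) gives $\dim\rKh(K)=1$, contrary to \cite{KM}.

(iii) Write $K=T^*\cup T'$, where $T'$ consists of two parallel copies of the companion cut open. Capping off the parallel arcs shows that $T'$ has an unknotted rational closure. A split tangle is a rational tangle with knots tied locally in its arcs. So $T'$ is not split: it has no local knots, yet its arcs are knotted. If $T$ is not split, Theorem \ref{main} applies. If $T$ is split, untie its local knots. This gives a connected summand $T'(s)$ of $K$ which is still a satellite of nonzero wrapping number, hence nontrivial. Now (ii) applies.
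\end{proof}

\section{Remarks and questions}

By the results above, each prime summand of a counterexample to Shumakovitch's conjecture has no essential Conway sphere, and its reduced homology does not fit on two adjacent diagonals.

The counting in Section 4 does not extend to three diagonals. For a suitable monomial $m$, a bigraded space with Poincar\'e polynomial
$$1+m\,(1+t^2q^4)(1+tq^4)(1+t^5q^{12})$$
lies on three diagonals. It admits both spectral sequences with zero first differentials, and its Euler characteristic at $q^2=\sqrt{-1}$ is $1$. We know of no knot with such homology.

For a Conway sphere meeting two components of a link, the two tangles have the same connectivity. The parity argument at the end of Section 6 then fails, since slopes at distance two become possible. This raises the first question.

\begin{question}
Can all segments of a non-split tangle be short and have just two slopes $s,s'$, with $\Delta(s,s')=2$?
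\end{question}

The operator $f$ is defined by the same formula for tangles with any number of ends. What is missing for these tangles is a substitute for Corollary \ref{segments}.

\begin{question}
Is $\tu\neq0$ for every knot whose exterior contains an essential meridional planar surface with more than four boundary components? Is $\tu\neq0$ for every prime satellite knot?
\end{question}

\end{document}
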